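\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\from}{\colon\thinspace}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dvis}{d_\partial}
\newcommand{\bgam}{\partial\Gamma}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}
\newcommand{\putinbox}[1]{\medskip\noindent\fbox{\parbox{.97\textwidth}{#1}}\medskip}

\title[A short proof of boundary stability]{A short proof of stability for boundary actions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann, Manning and Weisman proved that every small $C^0$ perturbation of the action of a hyperbolic group on its Gromov boundary is semi-conjugate to that action. We give a short proof by successive approximation. It rests on one local estimate for Gromov products, and uses neither codings nor quasi-geodesics.

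The proof also bounds the distance from the semi-conjugacy to the identity by a constant multiple of the size of the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

To a hyperbolic group $\Gamma$ is attached a compact metrizable space $\bgam$, its \emph{Gromov boundary}, on which $\Gamma$ acts by homeomorphisms. This note concerns perturbations of that action. Sullivan \cite{Sullivan} studied $C^1$ perturbations for convex cocompact Kleinian groups. Kapovich, Kim and Lee \cite{KKL} treated Lipschitz perturbations for a class of actions that includes the boundary actions of hyperbolic groups.

A perturbation that is only $C^0$--small need not be conjugate to the original action \cite[Section 1.1]{MMW}, so one asks for less. We write $gx$ for the standard action of $g\in\Gamma$ on $x\in\bgam$. An action $\rho\in\Hom(\Gamma,\Homeo(\bgam))$ is an \emph{extension} of the standard action if there is a continuous surjection $\phi\from\bgam\to\bgam$, called a \emph{semi-conjugacy}, with
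\[
\phi(\rho(g)x)=g\phi(x)\qquad\text{for all } g\in\Gamma,\ x\in\bgam.
\]
Spaces of maps carry the compact-open topology. Our purpose is to give a short proof of the following theorem of Mann, Manning and Weisman \cite[Theorem 1.1]{MMW}.

\begin{theorem}[Topological stability]\label{thm:main}
Suppose that $\Gamma$ is a hyperbolic group and that $\mc U$ is a neighborhood of the identity among continuous maps $\bgam\to\bgam$. Then the standard action has a neighborhood $\mc V\subset\Hom(\Gamma,\Homeo(\bgam))$ all of whose members are extensions of it by semi-conjugacies belonging to $\mc U$.
\end{theorem}

Bowden and Mann \cite{BowdenMann} had earlier treated fundamental groups of closed negatively curved manifolds, and Mann and Manning \cite{MannManning} groups with sphere boundary. The proof in \cite{MMW} codes boundary points by paths in an automaton, shows that these paths track geodesics, and compares different codings of one point. Kim \cite{Kim} and Nguyen and Weisman \cite{NW} have recently extended this method to actions beyond the hyperbolic setting. A different proof is due to Doucha \cite{Doucha}, who showed that the boundary action has the shadowing property.

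Our argument gives a quantitative statement, which we have not found in the literature. Visual metrics are recalled in Section~\ref{sec:setup}.

\begin{theorem}[Linear bound]\label{thm:linear}
Let $\Gamma$ be a hyperbolic group, $\mc S$ a finite symmetric generating set, and $\dvis$ an associated visual metric on $\bgam$. There are $\eta_0,L>0$ with the following property. If $0<\eta\le\eta_0$ and $\rho\in\Hom(\Gamma,\Homeo(\bgam))$ satisfies
\begin{equation}\label{eq:close}
\dvis(\rho(s)x,sx)\le\eta\qquad\text{for all } s\in\mc S,\ x\in\bgam,
\end{equation}
then $\rho$ is an extension of the standard action by a semi-conjugacy $\phi$ with $\dvis(x,\phi(x))\le L\eta$ for all $x\in\bgam$.
\end{theorem}

The idea is as follows. Given $x\in\bgam$, regard the boundary point $g\rho(g)^{-1}x$ as a direction at the vertex $g$ of the Cayley graph. If $\rho$ is near the standard action, adjacent vertices get nearly the same direction. Now let each vertex walk $R$ steps in its own direction and adopt the direction it finds there. Adjacent vertices arrive a bounded distance apart, with a bound independent of $R$, so the two directions they find are still close. Seen from $R$ steps back, these directions are closer by a factor exponential in $R$. For large $R$, therefore, the new directions agree better than the old ones. On repeating the operation, all the directions converge to a single point, which is $\phi(x)$.

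\subsection{Relation to earlier arguments}
The closest earlier work is \cite{Doucha}. Proposition~\ref{prop:shadow} below is a linear form of Doucha's shadowing theorem, and walking a fixed distance in the current direction is also the basic step of his construction. He concatenates these walks into rays, which he controls with the local-to-global principle for quasi-geodesics, the Morse lemma and divergence estimates. What is new here is the observation that a single step, taken at all vertices at once, already reduces the error (Lemma~\ref{lem:improve}). As a result, no rays need to be built or compared.

The passage from shadowing and expansiveness to stability, which we include in Section~\ref{sec:proof}, is due to Walters \cite{Walters}, and to Chung and Lee \cite{ChungLee} for group actions. Successive approximation is a classical tool for structural stability, as in Shub's work on expanding maps \cite{Shub}. Finally, according to \cite{MMW}, Gromov sketched an approach to Theorem~\ref{thm:main} by ``non-expanding quasi-geodesic fields'' in \cite[8.5.Y]{Gromov}. We borrow the word \emph{field} from there, but have not compared that sketch with our argument.

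\subsection*{Outline}
Section~\ref{sec:setup} lists the textbook facts that we use. In Section~\ref{sec:fields} we prove the main estimate and iterate it. Theorems~\ref{thm:main} and~\ref{thm:linear} are deduced in Section~\ref{sec:proof}.

\section{Set-up: Gromov products}\label{sec:setup}

Our reference for background is \cite[III.H]{BH}. If $\Gamma$ is finite or virtually cyclic, then $\bgam$ has at most two points. In that case \eqref{eq:close} with $\eta$ small forces $\rho$ to be the standard action, and both theorems hold with $\phi$ the identity. We therefore assume that $\Gamma$ is non-elementary. Then the action is \emph{minimal}: every orbit in $\bgam$ is dense \cite[Proposition 4.2]{KB}.

Let $d$ be the left-invariant word metric given by a finite symmetric generating set $\mc S$. Call $g,h\in\Gamma$ \emph{adjacent} if $d(g,h)=1$. The Gromov product of $x,y\in\Gamma$ based at $g\in\Gamma$ is
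\[
\gp xyg=\tfrac12\bigl(d(g,x)+d(g,y)-d(x,y)\bigr).
\]
For $x,y\in\Gamma\cup\bgam$ we set $\gp xyg=\inf\liminf_n\gp{x_n}{y_n}g\in[0,\infty]$. Here the infimum is over sequences $x_n\to x$ and $y_n\to y$ in $\Gamma$, and a point of $\Gamma$ is represented by the constant sequence. This product is symmetric and $\Gamma$--invariant, and $\gp ppg=\infty$ for $p\in\bgam$.

\begin{lemma}\label{lem:products}
There is an integer $\delta\ge1$ such that the following hold for all $g,h\in\Gamma$ and $x,y,z\in\Gamma\cup\bgam$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G:hyp} $\gp xzg\ge\min\{\gp xyg,\gp yzg\}-\delta$.
\item\label{G:base} $\gp xyg\ge\gp xyh+\gp xhg+\gp yhg-d(g,h)$. In particular, $\gp xyg\ge\gp xyh-d(g,h)$.
\item\label{G:step} For each $p\in\bgam$ and each integer $R\ge0$ there is $g'\in\Gamma$ with $d(g,g')=R$ and $\gp{g'}pg\ge R-\delta$.
\end{enumerate}
\end{lemma}

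\begin{proof}
For points of $\Gamma$, \ref{G:hyp} is the definition of hyperbolicity, and expanding the products shows that the first inequality in \ref{G:base} is an equality. Both extend to the boundary on taking lower limits and then infima.

For \ref{G:step}, let $c$ be a geodesic ray from $g$ to $p$ and put $g'=c(R)$. If $y_n\to p$, then $\gp{c(n)}{y_n}g\to\infty$, while $\gp{g'}{c(n)}g=R$ for $n\ge R$. By \ref{G:hyp}, $\gp{g'}{y_n}g\ge R-\delta$ for large $n$.
\end{proof}

The topology of $\bgam$ is induced by a \emph{visual metric} \cite[III.H.3.21]{BH}. This is a metric $\dvis$ for which there are constants $a>1$ and $K\ge1$ with
\[
K^{-1}a^{-\gp pqe}\le\dvis(p,q)\le Ka^{-\gp pqe},
\]
where $e$ is the identity of $\Gamma$. (The extension of the Gromov product used in \cite{BH} differs from ours by at most $2\delta$, which affects only $K$.) For $g\in\Gamma$, the metric $d_g(p,q)=\dvis(g^{-1}p,g^{-1}q)$ induces the same topology and satisfies
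\begin{equation}\label{eq:visual}
K^{-1}a^{-\gp pqg}\le d_g(p,q)\le Ka^{-\gp pqg}.
\end{equation}
Distinct points $p,q\in\bgam$ are joined by a geodesic \cite[III.H.3.2]{BH}, and $\gp pqg=0$ for any vertex $g$ on it. Hence the action is \emph{expansive}:
\begin{equation}\label{eq:expansive}
\text{if } p\ne q,\text{ then } d_g(p,q)\ge K^{-1}\text{ for some } g\in\Gamma.
\end{equation}

\putinbox{The constants $\delta$, $a$ and $K$ are now fixed. We put $R=27\delta^2$ and $m_0=3\delta R$.}

\section{Properties of coherent fields}\label{sec:fields}

In this section we show that a choice of directions which is nearly constant along every edge is uniformly close to a constant one.

\begin{definition}
A \emph{field} is any function $P\from\Gamma\to\bgam$. For a real number $m$, it is \emph{$m$--coherent} if $\gp{P(g)}{P(h)}g\ge m$ whenever $g$ and $h$ are adjacent.
\end{definition}

\begin{lemma}\label{lem:chain}
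If $P$ is $m$--coherent, then $\gp{P(g)}{P(h)}g\ge m-2\delta\,d(g,h)$ for all $g,h\in\Gamma$.
\end{lemma}

\begin{proof}
We induct on $r=d(g,h)$, the case $r=0$ being trivial. Choose $g_1$ adjacent to $g$ with $d(g_1,h)=r-1$. Then $\gp{P(g)}{P(g_1)}g\ge m$, and induction together with \ref{G:base} gives $\gp{P(g_1)}{P(h)}g\ge m-2\delta(r-1)-1$. Now apply \ref{G:hyp}, using $1+\delta\le2\delta$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}[Improvement]\label{lem:improve}
Let $P$ be an $m$--coherent field with $m\ge m_0$. Then there is an $(m+1)$--coherent field $P^+$ such that
\begin{equation}\label{eq:move}
\gp{P(g)}{P^+(g)}g\ge m-2\delta R\qquad\text{for all } g\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
For each $g\in\Gamma$, use \ref{G:step} to choose $g^+\in\Gamma$ with
\[
d(g,g^+)=R\qquad\text{and}\qquad\gp{g^+}{P(g)}g\ge R-\delta,
\]
and define $P^+(g)=P(g^+)$. Lemma~\ref{lem:chain} gives \eqref{eq:move}.

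To check coherence, let $g$ and $h$ be adjacent. In the diagram
\[
\begin{array}{ccccc}
g^+&\longleftrightarrow&P(g)&\longleftrightarrow&P(g^+)\\[2pt]
&&\updownarrow&&\\[2pt]
h^+&\longleftrightarrow&P(h)&\longleftrightarrow&P(h^+)
\end{array}
\]
any two points joined by an arrow have Gromov product at least $R-2\delta$ based at $g$. Indeed, the two products in the top row are at least $R-\delta$, by the choice of $g^+$ and by \eqref{eq:move}, since $m-2\delta R\ge R$. The same holds for the bottom row based at $h$, and moving the base point to $g$ loses at most $1\le\delta$. The vertical product is at least $m\ge R$.

Every point of the diagram is at most three arrows from $g^+$. Applying \ref{G:hyp} at most twice, we obtain
\begin{equation}\label{eq:ahead}
\gp{g^+}yg\ge R-4\delta\qquad\text{for } y\in\{h^+,\,P(g^+),\,P(h^+)\}.
\end{equation}
The case $y=h^+$ shows that $g^+$ and $h^+$ are close:
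\[
d(g^+,h^+)=d(g,g^+)+d(g,h^+)-2\gp{g^+}{h^+}g\le R+(R+1)-2(R-4\delta)\le9\delta.
\]
So Lemma~\ref{lem:chain} gives $\gp{P(g^+)}{P(h^+)}{g^+}\ge m-18\delta^2$. We now move the base point from $g^+$ back to $g$. By \ref{G:base} and the other two cases of \eqref{eq:ahead},
\begin{align*}
\gp{P(g^+)}{P(h^+)}g&\ge(m-18\delta^2)+2(R-4\delta)-R\\
&\ge m+R-26\delta^2\ge m+1.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Shadowing]\label{prop:shadow}
Let $C=Ka^{2\delta R}/(1-a^{-1})$. If $P$ is an $m$--coherent field with $m\ge m_0$, then there is a point $p\in\bgam$ such that
\[
d_g(P(g),p)\le Ca^{-m}\qquad\text{for all } g\in\Gamma.
\]
\end{proposition}

\begin{proof}
Starting from $P_0=P$, apply Lemma~\ref{lem:improve} repeatedly to get $(m+n)$--coherent fields $P_n$. By \eqref{eq:move} and \eqref{eq:visual},
\[
d_g(P_n(g),P_{n+1}(g))\le Ka^{2\delta R-m-n}.
\]
Summing the geometric series, we see that for each $g$ the points $P_n(g)$ converge to some $Q(g)\in\bgam$ with $d_g(P(g),Q(g))\le Ca^{-m}$. If $g$ and $h$ are adjacent, then $d_g(P_n(g),P_n(h))\le Ka^{-m-n}\to0$, so $Q(g)=Q(h)$. The Cayley graph is connected, so $Q$ is constant. Let $p$ be its value.
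\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:linear}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $L=CK$, and choose $\eta_0>0$ so that $K\eta_0\le a^{-m_0}$ and $2L\eta_0<K^{-1}$. Suppose that $\rho$ satisfies \eqref{eq:close} with $0<\eta\le\eta_0$, and define $m\ge m_0$ by $a^{-m}=K\eta$. We claim that
\[
\Sigma=\bigl\{(x,p)\in\bgam\times\bgam:\ \dvis(\rho(g)^{-1}x,\,g^{-1}p)\le L\eta\ \text{ for all } g\in\Gamma\bigr\}
\]
is the graph of the required semi-conjugacy.

Fix $x\in\bgam$ and consider the field $P(g)=g\rho(g)^{-1}x$. If $h=gs$ with $s\in\mc S$, and $y=\rho(h)^{-1}x$, then
\[
d_g(P(g),P(h))=\dvis(\rho(s)y,sy)\le\eta.
\]
By \eqref{eq:visual}, $P$ is $m$--coherent. Proposition~\ref{prop:shadow} gives a point $p$ with $d_g(P(g),p)\le Ca^{-m}=L\eta$ for all $g$, which says that $(x,p)\in\Sigma$. If also $(x,q)\in\Sigma$, then $d_g(p,q)\le2L\eta<K^{-1}$ for all $g$, so $p=q$ by \eqref{eq:expansive}. Thus $\Sigma$ is the graph of a function $\phi\from\bgam\to\bgam$.

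Since $\Sigma$ is closed and $\bgam$ is compact, $\phi$ is continuous. For each $\gamma\in\Gamma$, the map $(x,p)\mapsto(\rho(\gamma)x,\gamma p)$ preserves $\Sigma$, so $\phi(\rho(\gamma)x)=\gamma\phi(x)$. The image of $\phi$ is therefore nonempty, closed and invariant under the standard action, and by minimality it is all of $\bgam$. Finally, taking $g=e$ in the definition of $\Sigma$ gives $\dvis(x,\phi(x))\le L\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta\in(0,\eta_0]$ so small that every continuous map moving each point of $\bgam$ at most $L\eta$ belongs to $\mc U$. As $\mc S$ is finite, the actions satisfying \eqref{eq:close} form a neighborhood $\mc V$ of the standard action. By Theorem~\ref{thm:linear}, each of them is an extension of the standard action by a semi-conjugacy in $\mc U$.
\end{proof}

\begin{thebibliography}{MMW}

\bibitem[BM]{BowdenMann}
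J.~Bowden and K.~Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022); arXiv:1909.02324.

\bibitem[BH]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CL]{ChungLee}
N.-P. Chung and K.~Lee, \emph{Topological stability and pseudo-orbit tracing property of group actions}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1047--1057.

\bibitem[Do]{Doucha}
M.~Doucha, \emph{Shadowing of actions of hyperbolic groups on their boundaries}, arXiv:2405.04905 (2024).

\bibitem[Gr]{Gromov}
M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 75--263.

\bibitem[KB]{KB}
I.~Kapovich and N.~Benakli, \emph{Boundaries of hyperbolic groups}, Combinatorial and geometric group theory, Contemp. Math. 296, Amer. Math. Soc., 2002, 39--93.

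\bibitem[KKL]{KKL}
M.~Kapovich, S.~Kim and J.~Lee, \emph{Structural stability of meandering-hyperbolic group actions}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem[Ki]{Kim}
S.~Kim, \emph{Local $C^0$-semi-rigidity of meandering-hyperbolic actions}, arXiv:2607.22216 (2026).

\bibitem[MM]{MannManning}
K.~Mann and J.~F. Manning, \emph{Stability for hyperbolic groups acting on boundary spheres}, Forum Math. Sigma \textbf{11} (2023); arXiv:2104.01269.

\bibitem[MMW]{MMW}
K.~Mann, J.~F. Manning and T.~Weisman, \emph{Stability of hyperbolic groups acting on their boundaries}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/869; arXiv:2206.14914.

\bibitem[NW]{NW}
T.~Nguyen and T.~Weisman, \emph{Stability for boundary actions of cocompact lattices in Euclidean buildings}, arXiv:2607.14668 (2026).

\bibitem[Sh]{Shub}
M.~Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. \textbf{91} (1969), 175--199.

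\bibitem[Su]{Sullivan}
D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math. \textbf{155} (1985), 243--260.

\bibitem[Wa]{Walters}
P.~Walters, \emph{On the pseudo-orbit tracing property and its relationship to stability}, Lecture Notes in Math. 668, Springer, 1978, 231--244.

\end{thebibliography}

\end{document}
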